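\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{subsection}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathcal}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\dt}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sr}{\mathrm{sr}}
\DeclareMathOperator{\Int}{Int}
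\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[A short proof of endoscopic decomposition]
{A short proof of the endoscopic decomposition of certain depth zero
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kazhdan and Varshavsky on the
endoscopic decomposition of $L$-packets attached to cuspidal
Deligne--Lusztig representations. The hypotheses are the original ones,
and compatibility with inner twistings is included.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\medskip

Let $E$ be a $p$-adic field with absolute Galois group $\Gm$, let $G$ be a
reductive group over $E$, and let $T\subset G$ be an unramified elliptic
maximal torus. A non-singular depth zero character $\theta$ of $T(E)$
determines a cuspidal representation $\pi_{a,\theta}$ for each embedding
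$a:T\hra G$ stably conjugate to the inclusion. These representations form
an $L$-packet. An element $\ka\in\wh T^\Gm/Z(\wh G)^\Gm$ determines an
endoscopic triple $\C E$ and a linear combination of the characters in the
packet. Under mild restrictions on $p$, Kazhdan and Varshavsky
\cite[Thm.~2.1.6]{KV} proved that this combination is $\C E$-stable, and that
the combinations on different inner forms are equivalent.

Our purpose is to give a short proof of their theorem. We use the
definitions of \cite{KV}, but none of its results.

Here is the argument. Fix a strongly regular element $\gm$ with centralizer
$S$. Let the inner form, the embedding of $T$ and the stable conjugate of
$\gm$ vary at the same time. The character values then become one function
on the finite abelian group $H^1(E,(T\times S)/Z(G))$. We prove that only
certain characters of this group, which we call \emph{diagonal}, occur in its
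Fourier expansion. Both parts of the theorem follow quickly. As in
\cite{KV}, the topological Jordan decomposition and Springer's hypothesis
reduce the problem to Lie algebras of centralizers, where Poisson summation
is applied. There are three simplifications.

First, being diagonal is a linear condition, it is invariant under
translations, and it passes from a subgroup to the whole group. So the terms
of the character formula can be treated one at a time, and no cancellation
among them has to be found. This removes the notion of an admissible inner
twisting, the case-by-case analysis of \cite[\S1.4]{KV}, and the endoscopic
descent of \cite[\S\S2.4, 2.6, 2.7]{KV}.

Second, we replace $G$ by $(T\times G)/Z(G)$ and add up the Poisson formulas
of all its pure inner forms. Both sides become sums over the cohomology of
tori, to which Tate--Nakayama duality applies directly. No endoscopic group
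has to be globalized or isolated. We need no Tamagawa numbers, no Hasse
principle, and no results on unstable orbital integrals of unit elements.

Third, at the auxiliary place we multiply a test function by a Gaussian. Its
Fourier transform is then given by an exact formula, which replaces the
stationary phase analysis of \cite[\S B.2]{KV}.

Let us describe the earlier work. The reduction to Lie algebras is also the
method of \cite{MW}, and of DeBacker and Reeder \cite{DR}, who prove
stability. Kaletha \cite{Kal} obtains full character identities for pure
inner forms of unramified groups, using the fundamental lemma. The global
method on Lie algebras is due to Waldspurger \cite{Wa1,Wa2}, and was extended
to inner forms in \cite{KP,KV}. Bezrukavnikov and Varshavsky \cite{BV} treat
equal characteristic by means of affine Springer fibers and a theorem of Yun.
The analogous results for Fargues--Scholze packets \cite{Fu,KV2} rest on the
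spectral action and on theorems of Arthur.

Several of our devices are borrowed. The torus $(T\times S)/Z(G)$ goes back
to \cite[\S3.4]{LS}. Pure inner forms are treated together, following Vogan,
in \cite{DR,Kal}. In \cite{BV,KV2} one passes to a group with connected
center so that only a conjugacy class in the dual group matters. The formula
for Gaussians is a consequence of \cite{We}. Lemma~\ref{L:qlog}(a), the
formula of \S\ref{SS:red} and Appendix~\ref{S:Spr} follow \cite{KV}, with
some shortcuts; we include proofs in order to be independent of that paper.
Like the original proof, ours is global at one point and uses Lusztig's
theorem on Green functions.

Section 1 contains the definitions. In Section 2 we state the theorem and
prove it, assuming Springer's hypothesis (Appendix~\ref{S:Spr}) and the Lie
algebra statement (Appendix~\ref{S:Four}).

\bigskip
\centerline{\bf Notation and Conventions}
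\medskip

$E$ is a finite extension of $\mathbb Q_p$, with integers $\C O$, maximal
ideal $\fr p$ and residue field $\fq$. Reductive groups are connected, and
$e(G):=(-1)^{\rk_E G^\ad}$. For a torus $R$, the Tate--Nakayama pairing
$\lan\cdot,\cdot\ran$ identifies $\pi_0(\wh R^\Gm)$ with the dual of
$H^1(E,R)$. For a point $x$ of the building we have the parahoric subgroup
$G_x$, its pro-unipotent radical $G_x^+$, its reductive quotient $L_x$, and
the lattices $\fr g_x\supset\fr g_x^+$. A bar denotes reduction.

We write $gX$ for the adjoint action. In a Lie algebra, \emph{regular} means
regular semisimple. Given a non-degenerate invariant symmetric form
$(\cdot,\cdot)$ and an additive character $\psi$, we use self-dual measures
and put $\wh f(Y)=\int f(X)\psi((X,Y))\,dX$. For regular $X$, let $\mu_X$ be
the integral over the $G(E)$-orbit of $X$. Its measure is the invariant one
given at the origin of $G/Z_G(X)$ by the self-dual measure on the orthogonal
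complement of the Cartan subalgebra of $X$. By Harish-Chandra \cite{HC2}, the
distribution $\wh\mu_X:f\mapsto\mu_X(\wh f)$ is a locally integrable
function, and $\wh\mu_X(Y)$ is locally constant in the pair of regular
elements $(X,Y)$.

\section{Basic definitions and constructions}

\subsection{Diagonal functions}

\begin{Emp}\label{E:twist}
{\bf Twisting by two tori.}
Let $T$ and $S$ be maximal tori of a reductive group $G$ over $E$, and let
$Z\subset Z(G)$ be an $E$-subgroup. Put $U:=(T\times S)/Z$, where $Z$ is
embedded diagonally. A cocycle $c=(t_\si,s_\si)$ of $\Gm$ in $U$ defines an
inner form ${}_cG\supset S$, on which $\si$ acts by $\Int s_\si\circ\si$. It
also defines an action of $\Gm$ on the set $G(\ov E)$ by
\[
\si*g:=s_\si\,{}^\si\!g\,t_\si^{-1}.
\]
For $P\subset G(\ov E)$, let $P[c]$ be the set of fixed points lying in $P$.
The set $G[c]$ is either empty or a single coset ${}_cG(E)g$, and it is
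stable under right multiplication by $T(E)$. Each $g\in G[c]$ gives an
$E$-embedding $a_g:=\Int g:T\hra{}_cG$. Up to isomorphisms fixing $S$, the
group ${}_cG$ and the conjugacy class of $a_g$ depend only on the class of
$c$.
\end{Emp}

\begin{Def}
An $\ov E$-isomorphism $w:T\to S$ is \emph{admissible} if it is induced by
conjugation in $G(\ov E)$. It defines an $\ov E$-homomorphism
\[
d_w:U\to T,\qquad (t,s)\mapsto w^{-1}(s)\,t^{-1},
\]
with dual $\wh d_w:\wh T\to\wh U$. If $k\in\wh T$ and $\wh d_w(k)$ is
$\Gm$-invariant, we call $\chi_{w,k}:=\lan\cdot,\wh d_w(k)\ran$ a
\emph{diagonal character} of $H^1(E,U)$. A function on $H^1(E,U)$ is
\emph{diagonal} if it is a linear combination of diagonal characters.
\end{Def}

\begin{Emp}\label{E:formal}
{\bf Formal properties.}
(a) The restriction of $d_w$ to $T$ is the inversion. So if $\chi_{w,k}$ is
defined, then $k\in\wh T^\Gm$, and $\chi_{w,k}$ pulls back to
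$\lan\cdot,k\ran^{-1}$ on $H^1(E,T)$. For $Z=1$, the diagonal characters are
the functions $\lan\al,k\ran^{-1}\lan\beta,k'\ran$, where $k\in\wh T^\Gm$ and
$k'\in\wh S^\Gm$ correspond under an admissible isomorphism.

(b) A translate of a diagonal function is diagonal.

(c) A function which is diagonal for a reductive subgroup $M$ containing $T$
and $S$ is diagonal for $G$.

(d) Let $g_0\in G[c_0]$. Then $a_{g_0}$ identifies $U$ with the torus
attached to the triple $({}_{c_0}G,a_{g_0}(T),S)$. This identification
preserves diagonal characters, and $G[cc_0]=({}_{c_0}G)[c]\cdot g_0$.
\end{Emp}

For $k\in\wh T^\Gm$, let $W_k$ be the subgroup of the Weyl group $W$ of
$(G,T)$ generated by the reflections in the coroots which are trivial on $k$.

\begin{Lem}\label{L:St}
Let $Z=Z(G)$ and $k\in\wh T^\Gm$. Then $\wh d_w(k)=\wh d_{w'}(k)$ if and
only if $wW_k=w'W_k$. In particular, $\wh d_w(k)$ is $\Gm$-invariant if and
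only if the coset $wW_k$ is $\Gm$-stable.
\end{Lem}

\begin{proof}
Put $n=w'^{-1}w\in W$. The quotient $d_{w'}/d_w$ is the composition of the
projection $U\to S/Z\cong T^\ad$, whose kernel is a torus, with the map
$T^\ad\to T$, $t\mapsto n(t)/t$. So the equality holds if and only if the
character $k$ of $X_*(T)$ is trivial on $(n-1)X_*(T^\ad)$. Restrict $k$ to
the coroot lattice and extend it to a character $\wt k$ of $X_*(T^\ad)$. The
condition now says that $n$ fixes $\wt k$. But $\wt k$ is a semisimple
element of the simply connected group $\wh{G^\ad}$, so its centralizer is
connected \cite[Thm.~8.1]{St}. Hence its stabilizer in $W$ is $W_k$. The last
assertion follows, because $\si$ takes $\wh d_w(k)$ to
$\wh d_{{}^\si w}(k)$.
\end{proof}

\subsection{Stability and equivalence}

We recall the definitions of \cite[\S\S1.3, 1.5, 1.6]{KV} in this notation.
Let $G^*$ be quasi-split, $T\subset G^*$ an elliptic maximal torus, and
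$\gm\in G^*(E)$ a strongly regular element with centralizer $S$. Take
$Z=Z(G^*)$. We use the following fact \cite[Cor.~2.2]{Ko1}: a $\Gm$-stable
geometric conjugacy class of embeddings of a maximal torus into a
quasi-split group contains an $E$-embedding. Thus maximal tori and strongly
regular elements of any inner form have stable conjugates in $G^*$.

\begin{Emp}\label{E:inv}
{\bf The invariant.}
Let $\varphi:G^*\to G$ be an inner twisting, $a:T\hra G$ a stable conjugate
of the inclusion, and $\gm'\in G(E)$ a stable conjugate of $\gm$. Choose
$n_\si,g_1,g_2\in(G^*)^\ssc(\ov E)$ with
\[
\varphi^{-1}\,{}^\si\!\varphi=\Int n_\si,\qquad a=\varphi\circ\Int g_1|_T,
\qquad \gm'=\varphi(g_2\gm g_2^{-1}).
\]
Let $\inv(a,\gm')\in H^1(E,U)$ be the class of
$c=(g_1^{-1}n_\si{}^\si\!g_1,\;g_2^{-1}n_\si{}^\si\!g_2)$. Direct
substitution shows the following.

(a) The element $g=g_2^{-1}g_1$ lies in $G^*[c]$, and $\varphi\circ\Int g_2$
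is an $E$-isomorphism ${}_cG^*\to G$ taking $(a_g,\gm)$ to $(a,\gm')$.

(b) Replacing $a$ and $\gm'$ by stable conjugates in $G$, with relative
positions $\al\in H^1(E,T)$ and $\beta\in H^1(E,S)$, multiplies
$\inv(a,\gm')$ by the image of $(\al,\beta)$.
\end{Emp}

\begin{Emp}\label{E:endo}
{\bf The endoscopic triple.}
Let $\ka\in\wh T^\Gm/Z(\wh G)^\Gm$, with representative $k\in\wh T^\Gm$, and
write $W_\ka:=W_k$. The endoscopic triple $\C E$ of $(T,\ka)$ has a
quasi-split group $H$, with an embedding $\iota:T\hra H$ for which the
coroots of $H$ are those of $G^*$ trivial on $k$. An embedding $S\hra H$ is
\emph{compatible} with $S\subset G^*$ if it is $H(\ov E)$-conjugate to
$\iota\circ w^{-1}$ for an admissible $w$. So the stable classes of
compatible embeddings correspond to the $\Gm$-stable cosets $wW_\ka$. The
factor attached in \cite[\S1.5]{KV} to such a class is
\[
\Delta_w(a,\gm'):=\chi_{w,k}(\inv(a,\gm')).
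\]
It does not depend on the representative $k$. Indeed, $\inv(a,\gm')$ comes
from the corresponding torus for $(G^*)^\ssc$, and $Z(\wh G)$ has trivial
image in $\wh{T^\ssc}$.

For a locally constant compactly supported measure $\phi=f\,dg$ on $G(E)$,
put $O_{\gm'}(\phi)=\int f(g\gm'g^{-1})\,dg/ds$, where $ds$ is a Haar measure
on $S(E)$, and
\[
O^w_\gm(a;\phi):=\sum_{\gm'}\Delta_w(a,\gm')\,O_{\gm'}(\phi).
\]
The sum is over the conjugacy classes in $G(E)$ stably conjugate to $\gm$. By
\ref{E:inv}(b), if the sum is non-empty, it is a non-zero multiple of the
unstable orbital integral attached to the element of $\wh S^\Gm$ that
corresponds to $k$ under $w$.
\end{Emp}

\begin{Def}\label{D:equiv}
Let $G,G'$ be inner twists of $G^*$, with embeddings $a,a'$ as above, and
let $F,F'$ be invariant generalized functions on $G(E),G'(E)$. Below, $\gm$
runs over the strongly regular elements of $G^*(E)$, and $wW_\ka$ over the
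$\Gm$-stable cosets.

(a) $F$ is \emph{$\C E$-stable} if $F(\phi)=0$ whenever all
$O^w_\gm(a;\phi)$ vanish.

(b) $F$ and $F'$ are \emph{$(a,a';\ka)$-equivalent} if $F(\phi)=F'(\phi')$
whenever $O^w_\gm(a;\phi)=O^w_\gm(a';\phi')$ for all $\gm$ and $w$.
\end{Def}

\subsection{Quasi-logarithms}

In this subsection and in Section 2, $G$ splits over $E^\nr$. The Lie
algebras $\fr g$ and $\fr t$, and their lattices, are those of $G^\ssc$ and
$T^\ssc$. A \emph{quasi-logarithm} of a reductive group is a morphism $\Phi$
to its Lie algebra which is equivariant for the adjoint group and satisfies
$\Phi(1)=0$ and $d\Phi_1=\mathrm{Id}$.

\begin{Def}\label{D:vg}
Let $a:T\hra G$ be an unramified maximal torus. Following \cite{KV}, we say
that $G$ has \emph{property $(vg)_a$} if:

(i) $G^\ssc$ has a quasi-logarithm $\Phi$ which, for some $x$, extends to a
morphism of $\C O$-schemes from the parahoric group scheme at $x$ to
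$\fr g_x$;

(ii) $\fr g$ has a non-degenerate invariant form such that, for some $x$,
$\fr g_x^+=\{Y:(Y,\fr g_x)\subset\fr p\}$;

(iii) $p$ does not divide the order of $Z(G^\ssc)$;

(iv) there is $X_0\in\fr t(\C O)$ whose reduction has trivial stabilizer in
$W$.
\end{Def}

\begin{Lem}\label{L:qlog}
Assume property $(vg)_a$.

(a) Conditions (i) and (ii) hold at every point $x$ of the building over
$E^\nr$, and $\Phi$ induces a quasi-logarithm $\ov\Phi$ of the reductive
quotient of $G^\ssc_x$.

(b) Each topologically unipotent $u\in G(E)$ has a unique topologically
unipotent lift $(u',z)\in G^\ssc(E)\times Z(G)^0(E)$. Put $\log u:=\Phi(u')$.
Then
\[
u\in G_x\iff u'\in G^\ssc_x\iff\log u\in\fr g_x.
\]
\end{Lem}

\begin{proof}
(a) We work over $E^\nr$ and assume $G=G^\ssc$. In a Chevalley basis for an
apartment containing $x$, condition (ii) says that the form is perfect on the
Cartan lattice and that every $(e_\al,e_{-\al})$ is a unit. This does not
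involve $x$.

Suppose that $\Phi$ extends at $x$. Let $\C G$ be the special fiber of the
group scheme and $R$ its unipotent radical. A maximal torus of $\C G$ is its
own centralizer. So for a generic element $t$ of it, the coset $tR$ is a
single $R$-conjugacy class, and the conjugates of such elements are dense.
Since $R$ acts trivially on $\Lie L_x$, the map $\C G\to\Lie L_x$ induced by
$\Phi$ is constant on $R$-cosets. This gives $\ov\Phi$.

A Borel subgroup of $L_x$ and its Lie algebra are the attracting sets of one
cocharacter, so $\ov\Phi$ maps the first into the second. Hence $\Phi$ maps
one Iwahori subgroup, and by conjugation every Iwahori subgroup, into its
lattice. Each parahoric subgroup is a union of Iwahori subgroups, so
$\Phi(G_y)\subset\fr g_y$ for all $y$. By \cite[Prop.~1.7.6]{BT}, $\Phi$
extends at $y$.

(b) The lift exists and is unique, because $u$ topologically generates a
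pro-$p$ group and the isogeny $G^\ssc\times Z(G)^0\to G$ has degree prime to
$p$. We have $z\in G_x^+$, and parahoric subgroups of $G^\ssc$ are full
stabilizers. This gives the first equivalence. So assume $G=G^\ssc$ and
$\Phi(u)\in\fr g_x$; we must show that $u\in G_x$.

The element $u$ lies in some parahoric subgroup and has unipotent reduction.
Hence $u\in G_{y_0}^+$ for some point $y_0$ of the building over $E^\nr$.
Then $\Phi(u)\in\fr g_{y_0}^+\cap\fr g_x$, so $\Phi(u)\in\fr g_y^+$ for every
$y$ in the segment $[y_0,x)$. If $u\in G_y$ for such a $y$, then $\ov u$ is
unipotent and $\ov\Phi(\ov u)=0$. Now $1$ lies in the closure of the
conjugacy class of $\ov u$, and is an isolated point of $\ov\Phi^{-1}(0)$. So
$\ov u=1$. Thus on $[y_0,x)$ the closed condition $u\in G_y$ is equivalent to
the open condition $u\in G_y^+$. It therefore holds on the whole segment, and
also at $x$.
\end{proof}

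Inner forms become isomorphic over $E^\nr$. So by (a), transporting $\Phi$
and the form gives property $(vg)_{a'}$ for every stable conjugate $a'$ of
$a$ in every inner form.

\section{Endoscopic decomposition}

\subsection{Main Theorem}

\begin{Emp}\label{E:rep}
{\bf The representations.}
Let $a:T\hra G$ be an unramified elliptic maximal torus. It determines a
vertex of the reduced building, and we write $G_a,L_a,\fr g_a$ for the
objects attached to that vertex. Put $\wt G_a:=Z(G)(E)G_a$. Since $T(E)$ is
the product of $T(\C O)$ and a central lattice, $\wt G_a=a(T(E))G_a$, and the
compact elements of $\wt G_a$ lie in $G_a$.

Let $\theta$ be a non-singular character of $T(E)$, trivial on the kernel of
$T(\C O)\to\ov T(\fq)$. Then $e(G)R^{\ov\theta}_{\ov a(\ov T)}$ is a cuspidal
representation of $L_a(\fq)$ \cite{DL}. Inflate it to $G_a$, and extend it to
$\wt G_a$ by letting the center act through $\theta$. Let $\tau_a$ be the
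character of the result, extended by zero to $G(E)$, and let $\pi_{a,\theta}$
be the compactly induced representation of $G(E)$. It is cuspidal of finite
length \cite[Prop.~6.6]{MP}. Its character $\chi(\pi_{a,\theta})$ is locally
integrable, and locally constant on the regular set \cite{HC1}.

For an embedding $a_0$ as above and $\ka\in\wh T^\Gm/Z(\wh G)^\Gm$, put
\[
\chi_{a_0,\ka,\theta}:=e(G)\sum_a\lan\inv(a_0,a),\ka\ran\,
\chi(\pi_{a,\theta}),
\]
where $a$ runs over the conjugacy classes in the stable class of $a_0$.
\end{Emp}

\begin{Thm}[Kazhdan--Varshavsky]\label{T:main}
Assume that $G$ has property $(vg)_{a_0}$, and let $\C E$ be the endoscopic
triple of $(a_0,\ka)$.

(a) The generalized function $\chi_{a_0,\ka,\theta}$ is $\C E$-stable.

(b) For every inner twisting $G\to G'$ and every $a_0':T\hra G'$ stably
conjugate to $a_0$, the generalized functions $\chi_{a_0,\ka,\theta}$ and
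$\chi_{a_0',\ka,\theta}$ are $(a_0,a_0';\ka)$-equivalent.
\end{Thm}

We will deduce this from a statement in which $\ka$ does not appear.

\begin{Thm}\label{T:diag}
Let $T\subset G$ be an unramified elliptic maximal torus for which property
$(vg)$ of Definition~\ref{D:vg} holds. Let $\gm\in G(E)$ be strongly regular
with centralizer $S$, and let $Z=Z(G)$. For $c\in H^1(E,U)$ put
\[
\Theta(c):=e({}_cG)\,\chi(\pi_{a_g,\theta})(\gm)\qquad(g\in G[c]),
\]
and $\Theta(c):=0$ if $G[c]$ is empty. Then $\Theta$ is diagonal.
\end{Thm}

\begin{proof}[Proof that Theorem~\ref{T:diag} implies Theorem~\ref{T:main}]
Embed $T$ in the quasi-split inner form $G^*$ by a stable conjugate of $a_0$.
Fix a strongly regular $\gm\in G^*(E)$. By Theorem~\ref{T:diag} for $G^*$, we
can write $\Theta$ as a finite sum $\sum m_{w,k}\chi_{w,k}$.

Let $\gm'\in G'(E)$ be a stable conjugate of $\gm$. The conjugacy classes in
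the stable class of $a_0'$ are parametrized by
$\fr D=\ker[H^1(E,T)\to H^1(E,G')]$. By \cite[Thm.~1.2]{Ko3}, $\fr D$ is the
annihilator of $Z(\wh G)^\Gm$. So it does not depend on $G'$, and since $T$
is elliptic, its dual is $\wh T^\Gm/Z(\wh G)^\Gm$. By \ref{E:inv} and
\ref{E:formal}(a),
\begin{align*}
\chi_{a_0',\ka,\theta}(\gm')
&=\sum_{\al\in\fr D}\lan\al,\ka\ran\,\Theta(\al\cdot\inv(a_0',\gm'))\\
&=\sum_{w,k}m_{w,k}\,\chi_{w,k}(\inv(a_0',\gm'))
\sum_{\al\in\fr D}\lan\al,\ka k^{-1}\ran.
\end{align*}
Only the representatives $k$ of $\ka$ contribute. For these, the coset
$wW_\ka$ is $\Gm$-stable by Lemma~\ref{L:St}. Therefore
\[
\chi_{a_0',\ka,\theta}(\gm')=\sum_w m_w(\gm)\,\Delta_w(a_0',\gm'),
\]
where the sum is over $\Gm$-stable cosets, and the coefficients $m_w(\gm)$
do not depend on $(G',a_0',\gm')$.

By the Weyl integration formula, $\chi_{a_0',\ka,\theta}(\phi')$ is the
integral of
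\[
\sum_{\gm'}\chi_{a_0',\ka,\theta}(\gm')\,O_{\gm'}(\phi')
=\sum_w m_w(\gm)\,O^w_\gm(a_0';\phi')
\]
over the stable classes of $\gm$, against a measure independent of $G'$. The
same formula holds for $(G,a_0)$. Both (a) and (b) now follow from
Definition~\ref{D:equiv}.
\end{proof}

\subsection{Reduction formula}\label{SS:red}

Assume property $(vg)_a$, and let $\psi$ be trivial on $\fr p$ but not on
$\C O$. Put $\fr o:=X_0+\fr p\,\fr t(\C O)$ and $r:=\dim\fr t$. By
\ref{D:vg}(iv), every root takes unit values on $\fr o$, and no two distinct
elements of $\fr o$ are $W$-conjugate.

Let $\dt\in G(E)$ have finite order prime to $p$. Put $M:=Z_G(\dt)^0$ and
$\fr m:=\fr g^\dt$. Since $\log$ is equivariant, it maps topologically
unipotent elements of $M(E)$ into $\fr m$. Fourier transforms and orbital
integrals in this subsection are taken on $\fr m$.

\begin{Prop}\label{P:red}
Let $u\in M(E)$ be topologically unipotent. Assume that $\dt u$ is strongly
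regular, that $Y=\log u$ is regular in $\fr m$, and that $\log$ is a
submersion from $M(E)$ to $\fr m$ at $u$. Then
\[
e(G)\,\chi(\pi_{a,\theta})(\dt u)=q^{r/2}\sum_b\theta(b^{-1}(\dt))
\int_{\fr o}e(M)\,\wh\mu_{b(X)}(Y)\,dX,
\]
where $b$ runs over the $M(E)$-conjugacy classes of those $G(E)$-conjugates
of $a$ whose image contains $\dt$.
\end{Prop}

The sum is finite: there are finitely many possibilities for $b^{-1}(\dt)$,
and each gives finitely many stable classes in $M$. For each $b$, let $M_b$
be the parahoric subgroup of $M(E)$ attached to $b$, and put
$\Omega_b:=M_b\cdot b(\fr o)\subset\fr m$.

\begin{Lem}\label{L:DL}
For every topologically unipotent $u\in M(E)$,
\[
e(G)\,\tau_a(\dt u)=q^{r/2}e(M)\sum_b\theta(b^{-1}(\dt))\,
\wh{1_{\Omega_b}}(\log u),
\]
where $b$ runs over the $G_a$-conjugates of $a$ whose image contains $\dt$,
taken modulo $M_b$-conjugacy.
\end{Lem}

\begin{proof}
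Both $\dt$ and $u$ are limits of powers of $\dt u$, so $\tau_a(\dt u)=0$
unless both lie in $G_a$. If $\dt\notin G_a$, the sum is empty. So assume
$\dt\in G_a$, and put $L:=Z_{L_a}(\ov\dt)^0$.

Let $b$ be as in the sum. A root of $b(T)$ is trivial on $\dt$ if and only if
it is trivial on $\ov\dt$. So the decomposition into root subgroups over
$E^\nr$ gives $M_b^+=(G_a^+)^\dt$ and $M_b/M_b^+=L(\fq)$. In particular,
$M_b$ does not depend on $b$. It also shows that the lattices
$\fr m_b=\fr m\cap\fr g_a$ and $\fr m_b^+=\fr m\cap\fr g_a^+$ are dual with
respect to $\psi$. Hence $\fr m_b^+$ has volume $q^{-N-r/2}$, where $N$ is
the number of positive roots of $L$.

Since the roots are units on $\fr o$, successive approximation gives
$M_b^+\cdot b(\fr o)=b(X_0)+\fr m_b^+$. So $\Omega_b$ is the preimage in
$\fr m_b$ of the $L(\fq)$-orbit $\ov\Omega_b$ of $\ov{b(X_0)}$. Consequently
$\wh{1_{\Omega_b}}$ is supported on $\fr m_b$. By Lemma~\ref{L:qlog}(b), both
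sides of our formula vanish if $u\notin G_a$. If $u\in G_a$, then
\[
q^{r/2}e(M)\,\wh{1_{\Omega_b}}(\log u)
=e(M)\,q^{-N}\sum_{V\in\ov\Omega_b}\psi\big((V,\ov\Phi(\ov{u'}))\big)
=Q^L_{\ov b(\ov T)}(\ov u),
\]
the Green function of $L$. For the last equality, apply Theorem~\ref{T:Spr}
to the connected centralizer of $\ov\dt$ in the reductive quotient of
$G_a^\ssc$. This group has the same Green functions as $L$, and $\ov\Phi$
restricts to a quasi-logarithm of it. The sign in that theorem is $e(M)$,
because $\rk_{\fq}L=\rk_EM$ and $b(T)$ is elliptic in $M$.

On the other hand, by \cite[Thm.~4.2]{DL},
\[
e(G)\,\tau_a(\dt u)=\sum_{h\in L(\fq)\backslash\ov{\C N}}
\ov\theta(h^{-1}\ov\dt h)\,Q^L_{h\ov Th^{-1}}(\ov u),
\]
where we identify $T$ with $a(T)$ and put
$\ov{\C N}=\{h\in L_a(\fq):h^{-1}\ov\dt h\in\ov T\}$. It remains to match the
index sets. Put $\C N=\{g\in G_a:g^{-1}\dt g\in T\}$. Reduction is a
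bijection from the elements of $T(\C O)$ of order prime to $p$ to
$\ov T(\fq)$. Since $G_a^+$ is pro-$p$, two elements of $G_a$ of order prime
to $p$ with the same reduction are $G_a^+$-conjugate (Schur--Zassenhaus).
Therefore $\C N\to\ov{\C N}$ is surjective, and its fibers are the orbits of
$(G_a^+)^\dt=M_b^+$. So $L(\fq)\backslash\ov{\C N}=M_b\backslash\C N$, and
$g\mapsto\Int g\circ a$ identifies this set with the index set of the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:red}]
Let $\nu$ be a locally constant probability measure supported in a small
neighborhood of $u$ in $M(E)$. Then $\log_*\nu=f\,dY$ for a test function $f$
of integral one, supported near $Y$. Let $J\subset G(E)$ be a compact open
subgroup with Haar measure $dj$ of mass one. The map
$(j,m)\mapsto j\dt mj^{-1}$ is submersive for $m$ near $u$, because the
centralizer of $\dt u$ lies in $M$. So the push-forward $\phi$ of
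$dj\times\nu$ is a test measure, and
$\chi(\pi_{a,\theta})(\phi)=\chi(\pi_{a,\theta})(\dt u)$.

Identify $G(E)/\wt G_a$ with the set of conjugates $a'$ of $a$, each taken
modulo $G_{a'}$-conjugacy. Put $A(a')=\int\tau_{a'}(\dt m)\,d\nu(m)$. The
formula for the character of an induced representation gives
\[
\chi(\pi_{a,\theta})(\phi)=\sum_{a'}\int_JA(\Int j\circ a')\,dj
=\sum_{a'}A(a'),
\]
provided that the last sum converges absolutely. By Lemma~\ref{L:DL},
\[
e(G)\sum_{a'}A(a')=q^{r/2}e(M)\sum_b\theta(b^{-1}(\dt))\int_{\Omega_b}\wh f,
\]
where $b$ now runs over all conjugates of $a$ whose image contains $\dt$,
modulo $M_b$-conjugacy.

For a fixed $b$, the map $M(E)/b(T(E))\times\fr o\to\fr m$,
$(m,X)\mapsto m\,b(X)$, is injective. It preserves measures, since the roots
are units on $\fr o$. So the sets $\Omega_{b'}$, for $b'$ in the $M(E)$-class
of $b$, form a partition of its image. This proves absolute convergence, and
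shows that the terms $\int_{\Omega_{b'}}\wh f$ add up to
$\int_{\fr o}\mu_{b(X)}(\wh f)\,dX$. If the support of $\nu$ is small enough,
then $\mu_{b(X)}(\wh f)=\wh\mu_{b(X)}(Y)$ for all $X\in\fr o$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:diag}}

If $\gm$ is not the product of an element of $Z(E)$ and a compact element of
$S(E)$, then $\Theta=0$. Multiplying $\gm$ by $z\in Z(E)$ multiplies $\Theta$
by $\theta(z)$. So we may assume that $\gm$ is compact. Let $\gm=\dt u$ be its
topological Jordan decomposition \cite{Ka2}: $\dt\in S(E)$ has finite order
prime to $p$, and $u\in S(E)$ is topologically unipotent. Let $M$ and
$\fr m$ be as in \S\ref{SS:red}. The elements $\dt$, $u$ and $Y=\log u$ are
unchanged when $G$ is replaced by ${}_cG$.

On the preimage of $M$ in $G^\ssc$, consider the locus where the map $\Phi$
to $\fr m$ is \'etale and takes regular values. It is a non-empty invariant
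Zariski open set, so it meets $S^\ssc$ in a dense open set. Since $\Theta$ is
locally constant in $\gm$, we may perturb $u$ in $S(E)$ so that
Proposition~\ref{P:red} applies in every ${}_cG$.

The set $\{g\in G(\ov E):g^{-1}\dt g\in T\}$ is a finite union of cosets
$P=M(\ov E)g$. Each $P$ is stable under right multiplication by $T$, and
$t_P:=g^{-1}\dt g$ depends only on $P$. Each $P[c]$ is empty or a single
coset of ${}_cM(E)$. So the classes $b$ in Proposition~\ref{P:red} for
${}_cG$ correspond bijectively to the cosets $P$ with $P[c]\ne\emptyset$,
and we obtain
\[
\Theta(c)=q^{r/2}\sum_P\theta(t_P)\int_{\fr o}K_{P,X}(c)\,dX.
\]
Here $K_{P,X}(c):=e({}_cM)\,\wh\mu_{gX}(Y)$ for $g\in P[c]$, and
$K_{P,X}(c):=0$ if $P[c]$ is empty. The sum is over those $P$ for which some
$P[c_0]$ is non-empty; for them $t_P\in T(E)$.

Fix such a $P$, and $g_0\in P[c_0]$. By \ref{E:formal}(d),
$c\mapsto K_{P,X}(cc_0)$ is the function of Theorem~\ref{T:Lie} for the group
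${}_{c_0}M$, the tori $a_{g_0}(T)$ and $S$, the central subgroup $Z$, and the
elements $g_0X$ and $Y$. So it is diagonal for ${}_{c_0}M$. By
\ref{E:formal}(b)--(d), $K_{P,X}$ is diagonal for $G$. Hence so is $\Theta$.
\qed

\appendix
\section{Springer's hypothesis}\label{S:Spr}

The next result was first proved, for large $p$, in \cite{Ka1}. The proof
below follows \cite{Sp2} and \cite[App.~A]{KV}.

\begin{ThmA}\label{T:Spr}
Let $L$ be a reductive group over $\fq$ with $N$ positive roots, a
quasi-logarithm $\Phi$, and a non-degenerate invariant form on its Lie
algebra $\fr l$. Let $\psi$ be a non-trivial character of $\fq$, let $T$ be a
maximal torus, and let $X\in\fr t(\fq)$ have trivial stabilizer in $W$. Let
$\Omega$ be the orbit of $X$, and put $\epsilon=(-1)^{\rk L-\rk T}$, with
ranks taken over $\fq$. Then for every unipotent $u\in L(\fq)$,
\[
Q^L_T(u)=\epsilon\,q^{-N}\sum_{V\in\Omega(\fq)}\psi((V,\Phi(u))).
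\]
\end{ThmA}

\begin{proof}
Let the superscript $\sr$ denote the conjugates of those elements of $T$ or
$\fr t$ which have trivial stabilizer in $W$. Let $\C K$ be the intersection
complex on $L$ extending the direct image of $\ov{\mathbb Q}_\ell$ under the
$W$-covering $L/T\times T^\sr\to L^\sr$. We use Lusztig's theorem that the
trace of Frobenius on $\C K$ at $u$ is $Q_T^L(u)$. See
\cite[Thm.~1.14, Prop.~8.15]{Lu}, and \cite[Thm.~5.5]{Sh} for all $q$.

Over $\ov{\mathbb F}_q$, choose a Borel subgroup $B\supset T$, with
$\fr b=\fr t\oplus\fr n$. Consider $\pi:L\times^B\fr b\to\fr l$ and the
projection $\rho:L\times^B\fr b\to\fr t$. Over $\fr l^\sr$, the map $\pi$ is
the $W$-covering $L/T\times\fr t^\sr\to\fr l^\sr$. It is proper and small,
since its fiber square is a union of irreducible pieces of dimension
$\dim L$, each meeting the preimage of $\fr l^\sr$.

Let $\C A$ be the direct image on $\fr l\times\fr t$ of the Artin--Schreier
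sheaf of the function $(y,h)\mapsto(\rho(y),h)$. By smallness, $\C A$ and each
of its restrictions $\C A_h$ to $\fr l\times\{h\}$ are intersection complexes
extending their restrictions over $\fr l^\sr$. Those restrictions are defined
over $\fq$. So $\C A$ has a Frobenius structure, with trace function
$A(Y,h)$.

The \'etale locus of $\Phi$ is open, invariant and contains $1$, so it
contains all unipotent elements. Over a dense open set, $\Phi$ induces a map
between our two $W$-coverings. Hence $\Phi^*\C A_0\cong\C K$ on the \'etale
locus, and $Q_T^L(u)=A(\Phi(u),0)$.

A cocharacter contracting $u$ to $1$ contracts $Y=\Phi(u)$ to $0$, so $Y$ is
nilpotent and $\rho$ vanishes on $\pi^{-1}(Y)$. Thus $\C A$ is geometrically
constant on $\{Y\}\times\fr t$, and $A(Y,0)=A(Y,X)$.

Finally, $\fr b^\perp=\fr n$, and $L\times^B(X+\fr n)\to\Omega$ is an
isomorphism. Taking the Fourier--Deligne transform fiberwise over $L/B$, we
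see that $\C A_X$ is geometrically a shift of the transform of the constant
sheaf on the closed orbit $\Omega$. That transform is simple up to shift, so
the two trace functions are proportional. This proves the formula up to a
constant independent of $u$. The constant is $1$, because
$Q_T^L(1)=\epsilon q^{-N}|L(\fq)|/|T(\fq)|$ by \cite[Thm.~7.1]{DL}, while
$|\Omega(\fq)|=|L(\fq)|/|T(\fq)|$ by Lang's theorem.
\end{proof}

\section{Diagonal functions and the Fourier transform}\label{S:Four}

\subsection{Statement and first reduction}

Let $G$ be any reductive group over $E$, and let $T,S,Z,U$ be as in
\ref{E:twist}, with $T$ elliptic. Let $\fr g$ be the Lie algebra of a quotient
of $G$ by a central subgroup, equipped with a non-degenerate invariant
symmetric form. Let $X\in\fr t(E)$ and $Y\in\fr s(E)$ be regular.

\begin{Thm}\label{T:Lie}
Put $K(c):=e({}_cG)\,\wh\mu_{gX}(Y)$ for $g\in G[c]$, and $K(c):=0$ if $G[c]$
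is empty. Then the function $K$ on $H^1(E,U)$ is diagonal.
\end{Thm}

\begin{Lem}\label{L:pure}
It suffices to prove the theorem when $\fr g=\Lie G^\ad$, the form is the
Killing form, $\psi$ is any one given character, and $Z=1$.
\end{Lem}

\begin{proof}
The center of $\fr g$ is an orthogonal summand, and it contributes a constant
factor to $K$. A change of the form or of $\psi$ amounts, up to a constant
factor, to applying to $X$ a linear automorphism of $\fr g$ which commutes
with $G$. This does not change the centralizer of $X$.

Now put $\wt G=(T\times G)/Z$. It has the same adjoint group as $G$, and the
centralizers of $X$ and $Y$ in it are $\wt T=(T\times T)/Z$ and $\wt S=U$.
Let $\wt K$ be the function on $H^1(E,\wt T\times\wt S)$ attached to $\wt G$
and the trivial central subgroup. Define
\[
j:U\to\wt T\times\wt S,\qquad(t,s)\mapsto((t,t),(t,s)).
\]
The action of $\Gm$ on $\wt G$ defined by $j(c)$ is
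$(h,g)\mapsto({}^\si h,\si*g)$. If $(h,g)$ is fixed, then
$(h,h)\in\wt T(E)$, so $(1,gh^{-1})$ is fixed as well. Hence
$\wt G[j(c)]=G[c]\cdot\wt T(E)$. The two orbits of $X$ therefore coincide, and
$K=\wt K\circ j$.

An admissible isomorphism $\wt T\to\wt S$ has the form
$\wt w=\mathrm{Id}\times w$, and $d_{\wt w}(j(t,s))=(1,d_w(t,s))$. So $j$
pulls diagonal characters back to diagonal characters.
\end{proof}

From now on we make the assumptions of the lemma, and put
$Q(V):=(V,V)/2$.

\subsection{Local calculations}

\begin{Emp}\label{E:fam}
{\bf Families.}
Choose cocycles $c$ representing $H^1(E,G)$, including the trivial one. A
\emph{family} $f=(f_c)$ consists of a Schwartz--Bruhat function on each twist
${}_c\fr g(E)$. Fourier transforms of families are taken termwise. Let $V$ be
a regular element of some twist, with centralizer $R$. The rational orbits,
in all the twists, which are geometrically conjugate to $V$ are in natural
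bijection with $H^1(E,R)$. We denote them by $V_\al$, and write $O(V_\al,f)$
for the orbital integral of the appropriate member of $f$. These notations
make sense over any local field of characteristic zero, and $V_\al$ also
makes sense over a number field.

Write $e(\al)=e({}_\al G)$. Then
$K(\al,\beta)=e(\al)\,\wh\mu_{X_\al}(Y_\beta)$ if $X_\al$ and $Y_\beta$ lie
in the same twist, and $K(\al,\beta)=0$ otherwise.

Let $\omega$ be a small compact open neighborhood of $V$ in its Cartan
subalgebra. Then the orbits $V'_\al$, for $V'\in\omega$, are distinct and fill
an open set. So for any function $\eta$ on $H^1(E,R)$ there is a family $f$,
supported on these orbits, with $O(V'_\al,f)=\eta(\al)$ for all
$V'\in\omega$. We say that such a family has \emph{type $(V,\eta)$}.
\end{Emp}

Let $\gm_\psi(Q)$ be the Weil index \cite{We}. Over a $p$-adic field it is the
integral of $\psi\circ Q$ over any sufficiently large lattice.

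\begin{Lem}\label{L:Gauss}
Let $h$ be a locally constant compactly supported function on $\fr g(E)$. If
$\la\in E^\times$ is a square and $|\la|$ is large, then the Fourier transform
of $h\cdot\psi(\la Q)$ is
\[
V\mapsto\gm_\psi(Q)\,|\la|^{-\dim\fr g/2}\,\psi(-Q(V)/\la)\,h(-V/\la).
\]
\end{Lem}

\begin{proof}
Completing the square, we find that the transform at $V$ is
\[
\psi(-Q(V)/\la)\int h(V'-V/\la)\,\psi(\la Q(V'))\,dV'.
\]
Let $h$ be invariant under a lattice $\Lambda$, let $\psi\circ Q$ be trivial
on a lattice $\Lambda_0$, and write $\la=\nu^2$. The integral of
$\psi\circ Q$ over a coset of $\Lambda_0$ vanishes unless the coset lies in
the dual lattice $\Lambda_0^\perp$. For large $|\nu|$ we have
$\nu\Lambda\supset\Lambda_0^\perp\supset\Lambda_0$. So the integral of
$\psi(\la Q)$ over each non-zero coset of $\Lambda$ vanishes, and its
integral over $\Lambda$ is $|\nu|^{-\dim\fr g}\gm_\psi(Q)$.
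\end{proof}

The next lemma is known; compare \cite{Ga,Mo} and \cite[Lem.~2.7.5]{KP}.

\begin{Lem}\label{L:sign}
If ${}_cQ$ is the form on ${}_c\fr g$, then
$\gm_\psi({}_cQ)/\gm_\psi(Q)=e({}_cG)e(G)$.
\end{Lem}

\begin{proof}
Comparing both groups with the quasi-split inner form, we may assume that $G$
is quasi-split and $c\in H^1(E,G^\ad)$. Since $G^\ad$ maps to
$\mathrm{SO}(Q)$, the two forms have the same dimension and discriminant. So
the left side is the ratio of their Hasse--Witt invariants \cite{We}. By
\cite{Sp1}, this is the image of $c$ in $H^2(E,\mu_2)$ under the coboundary
map for $\mathrm{Spin}(Q)$. The weights of the spin representation are the
half-sums of the positive roots taken with arbitrary signs. So the lift
$G^\ssc\to\mathrm{Spin}(Q)$ is given on the center by the half-sum $\rho$ of
the positive roots. Thus the left side is the image under $\rho$ of the
coboundary of $c$ in $H^2(E,Z(G^\ssc))$. This is the definition of Kottwitz's
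sign, which equals $e({}_cG)e(G)$ by \cite{Ko2}.
\end{proof}

\subsection{Global preliminaries}

\begin{Emp}\label{E:glob}
{\bf Passing to a number field.}
We may assume that $G$ and $X$ are defined over a number field $F$ with two
finite places $v_1\neq v_2$, such that $F_{v_1}=E$ and
\begin{equation}\label{Eq:inv}
\wh T^{\Gm_{v_1}}=\wh T^{\Gm_F}=\wh T^{\Gm_{v_2}}.
\end{equation}

Indeed, the algebraic closure $E_0$ of $\mathbb Q$ in $E$ is a dense henselian
subfield with Galois group $\Gm$. So the quasi-split inner form $G^*$ descends
to $E_0$. Embed $(G^*)^\ad$ in $\mathrm{GL}_n$. Then $H^1(E,(G^*)^\ad)$ is the
set of $\mathrm{GL}_n(E)$-orbits on $(\mathrm{GL}_n/(G^*)^\ad)(E)$. These
orbits are open, so they contain $E_0$-points. Hence $G$ descends to a number
field $F$ which is dense in $E$.

The function $K$ does not change if $X$ is conjugated by $G(E)$ or is moved
slightly in $\fr t(E)$. So we may assume $X\in\fr g(F)$. Replace $F$ by the
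intersection of $E$ with the splitting field of $T$, and then by a quadratic
extension in which the given place splits as $v_1v_2$. This gives
\eqref{Eq:inv}. In particular, $T$ is elliptic at $v_2$. We take $\psi$ to be
the component of the standard character of $\mathbb A/F$.
\end{Emp}

\begin{Emp}\label{E:facts}
{\bf Three standard facts.}
(a) For a torus $R$ over $F$, the map
$H^1(F,R)\to\bigoplus_vH^1(F_v,R)$ has finite kernel, and its image is the
annihilator of $\wh R^{\Gm_F}$ \cite{Ta}.

(b) Only finitely many classes in $H^1(F,G)$ are trivial outside $v_1$ and
$v_2$ \cite[Thm.~7.1]{BS}.

(c) Let $A$ be the maximal $F$-split central torus of $G$, and let $f$ be a
Schwartz--Bruhat function on $\fr g(\mathbb A)$. The sum of $|f(g^{-1}V)|$
over the regular elliptic $V\in\fr g(F)$ is integrable on
$G(F)A(\mathbb A)\backslash G(\mathbb A)$; see \cite[10.8]{Wa1} or \cite{Ch}.
(Such $V$ lie in no proper parabolic subalgebra over $F$, so the sum
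decreases rapidly on a Siegel set.)
\end{Emp}

\begin{Emp}
{\bf Poisson summation.}
Choose a family $f_v$ at each place $v$. Assume that $f_v$ vanishes on the
non-trivial twists for $v\neq v_1,v_2$, and is the characteristic function of
$\fr g(\C O_v)$ for almost all $v$. Assume also that $f_{v_2}$ and
$\wh f_{v_2}$ are supported on regular elliptic elements.

For each class $c\in H^1(F,G)$ as in \ref{E:facts}(b), identify its
localizations with the chosen local representatives, integrally at almost
all places. This gives a function $f_c=\otimes_vf_{v,c}$ on
${}_c\fr g(\mathbb A)$, and
\[
\sum_{V\in{}_c\fr g(F)}f_c(g^{-1}V)=\sum_{V\in{}_c\fr g(F)}\wh f_c(g^{-1}V)
\qquad(g\in{}_cG(\mathbb A)).
\]
Only regular elliptic elements contribute. Integrate over
${}_cG(F)A(\mathbb A)\backslash{}_cG(\mathbb A)$ and sum over $c$. We define
the measures on all the groups ${}_cG(\mathbb A)$ by one invariant
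differential form and one system of convergence factors. We give the same
measure to the canonically isomorphic centralizers of geometrically conjugate
elements. This rescales each local orbital integral $O(V_\al,\cdot)$ by a
positive constant independent of $\al$. Unfolding, we get
\begin{equation}\label{Eq:tf}
\sum_Vm(V)\,I(V,f)=\sum_Vm(V)\,I(V,\wh f),
\end{equation}
where
\[
I(V,f):=\sum_{\al\in H^1(F,R)}\prod_vO(V_{\al_v},f_v).
\]
Here $V$ runs over the geometric classes of regular elliptic $F$-points of
the twists, $R$ is the centralizer of $V$, and $m(V)>0$ is the volume of
$R(F)A(\mathbb A)\backslash R(\mathbb A)$. All the sums converge absolutely,
by \ref{E:facts}(b),(c).
\end{Emp}

\subsection{Proof of Theorem~\ref{T:Lie}}

Let $\ka\in\wh T^\Gm$, and let $\xi$ be a character of $H^1(E,S)$ such that
\begin{equation}\label{Eq:coef}
\sum_{\al,\beta}K(\al,\beta)\,\lan\al,\ka\ran\,\xi(\beta)^{-1}\neq0.
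\end{equation}
We have to show that the character $\lan\cdot,\ka\ran^{-1}\otimes\xi$ is
diagonal. By \eqref{Eq:inv}, $\ka$ is invariant under $\Gm_F$. For $v=v_1,v_2$
and $\al\in H^1(F_v,T)$, let $\varepsilon(\al)=\pm1$ be the ratio of Weil
indices in Lemma~\ref{L:sign}.

\begin{Emp}
{\bf Test functions.}
(a) At $v_1$, take a family $\phi$ of type $(Y,\xi^{-1})$ with small support,
and put $f_{v_1}=\wh\phi$. By local constancy of $\wh\mu$, the number
$e(\al)O(X_\al,f_{v_1})$ equals $\sum_\beta K(\al,\beta)\xi(\beta)^{-1}$, up to
a positive factor independent of $\al$. So \eqref{Eq:coef} gives
\begin{equation}\label{Eq:nz}
\sum_{\al\in H^1(E,T)}\varepsilon(\al)\lan\al,\ka\ran\,O(X_\al,f_{v_1})\neq0.
\end{equation}
Also $\wh f_{v_1}(V)=\phi(-V)$.

(b) At $v_2$, take a family $h$ of type
$(X,\varepsilon\lan\cdot,\ka\ran^{-1})$, and put
$f_{v_2}=h\cdot\psi(\la Q)$ for a large square $\la$. Then
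$O(X_\al,f_{v_2})$ is a non-zero constant times
$\varepsilon(\al)\lan\al,\ka\ran^{-1}$. Apply Lemma~\ref{L:Gauss} in each
twist. It shows that $\wh f_{v_2}$ is supported on orbits $V_\al$, where $V$
is a regular element of $\fr t(F_{v_2})$. The Weil index cancels
$\varepsilon$, so for each such $V$ the function
$\al\mapsto O(V_\al,\wh f_{v_2})$ is a multiple of $\lan\al,\ka\ran^{-1}$.

(c) At the other places we take $f_v\ge0$, supported on the trivial twist,
such that $O(X_\al,f_v)$ is positive for $\al=1$ and zero otherwise. For
almost all $v$, the characteristic function of $\fr g(\C O_v)$ has this
property. Indeed, the orbit map $G/T\to\fr g$ is then a closed embedding over
$\C O_v$, and $G(\C O_v)$ is transitive on $(G/T)(\C O_v)$ by Lang's theorem
and Hensel's lemma. At the remaining places take a function with small
compact support around $X$.

The supports of the $f_v$ have relatively compact image in the adelic points
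of the affine space $\fr g/\!/G$, where the $F$-points are discrete. Shrinking
the support at one infinite place, we arrange that only the class of $X$
contributes to the left side of \eqref{Eq:tf}.
\end{Emp}

\begin{Emp}
{\bf The left side is not zero.}
The terms of $I(X,f)$ come from the classes $\al\in H^1(F,T)$ which are
trivial outside $v_1$ and $v_2$. By \ref{E:facts}(a) and the product formula
for Weil indices, they satisfy
\[
\varepsilon(\al_{v_2})\lan\al_{v_2},\ka\ran^{-1}
=\varepsilon(\al_{v_1})\lan\al_{v_1},\ka\ran.
\]
By \ref{E:facts}(a) and \eqref{Eq:inv}, the homomorphism
$\al\mapsto\al_{v_1}$ maps the group of these classes onto $H^1(E,T)$, with
finite kernel. So $I(X,f)$ is a non-zero multiple of the sum \eqref{Eq:nz}.
\end{Emp}

\begin{Emp}
{\bf Conclusion.}
By \eqref{Eq:tf}, we have $I(V,\wh f)\neq0$ for some $V$. Let $R$ be its
centralizer. The supports of $\wh f_{v_1}$ and $\wh f_{v_2}$ give isomorphisms
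$R\cong S$ over $F_{v_1}$ and $R\cong T$ over $F_{v_2}$, both induced by
geometric conjugation. Under them, $O(V_\beta,\wh f_{v_1})$ is a multiple of
$\xi(\beta)^{-1}$, and $O(V_\beta,\wh f_{v_2})$ is a multiple of
$\lan\beta,\ka\ran^{-1}$.

Let $\beta\in H^1(F,R)$ be trivial outside $v_1$ and $v_2$. Translating the
summation variable by $\beta$ multiplies the non-zero sum $I(V,\wh f)$ by
$\xi(\beta_{v_1})^{-1}\lan\beta_{v_2},\ka\ran^{-1}$. So this factor is $1$. By
\ref{E:facts}(a), the pairs $(\beta_{v_1},\beta_{v_2})$ obtained in this way
form the annihilator of $\wh R^{\Gm_F}$ in the finite group
$H^1(F_{v_1},R)\times H^1(F_{v_2},R)$. Hence some $k\in\wh R^{\Gm_F}$ induces
$\xi$ at $v_1$ and $\lan\cdot,\ka\ran$ at $v_2$.

Let $k_S\in\wh S^\Gm$ and $k_T\in\wh T^{\Gm_{v_2}}$ be the images of $k$. They
correspond under an admissible isomorphism, namely the composite
$T\cong R\cong S$ on cocharacter lattices. The element $k_T$ lies in the same
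connected component of $\wh T^{\Gm_{v_2}}$ as $\ka$. By \eqref{Eq:inv}, this
group is $\wh T^\Gm$, so $k_T$ and $\ka$ induce the same character of
$H^1(E,T)$. Therefore
\[
\lan\cdot,\ka\ran^{-1}\otimes\xi=\lan\cdot,k_T\ran^{-1}\otimes
\lan\cdot,k_S\ran,
\]
which is diagonal by \ref{E:formal}(a). \qed
\end{Emp}

\begin{thebibliography}{KV2}
\bibitem[BV]{BV} R.~Bezrukavnikov and Y.~Varshavsky, \emph{Affine Springer
fibers and depth zero $L$-packets}, arXiv:2104.13123.
\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en
cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps
local II}, Publ. Math. IHES 60 (1984).
\bibitem[Ch]{Ch} P.-H.~Chaudouard, \emph{La formule des traces pour les
alg\`ebres de Lie}, Math. Ann. 322 (2002).
\bibitem[DR]{DR} S.~DeBacker and M.~Reeder, \emph{Depth-zero supercuspidal
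$L$-packets and their stability}, Ann. of Math. 169 (2009).
\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[Fu]{Fu} C.~Fu, \emph{Stability of elliptic Fargues--Scholze
$L$-packets}, arXiv:2501.00652.
\bibitem[Ga]{Ga} W.~T.~Gan, \emph{A note on Kottwitz's invariant $e(G)$},
J. Algebra 208 (1998).
\bibitem[HC1]{HC1} Harish-Chandra, \emph{Harmonic analysis on reductive
$p$-adic groups}, Lecture Notes in Math. 162, 1970.
\bibitem[HC2]{HC2} Harish-Chandra, \emph{Admissible invariant distributions on
reductive $p$-adic groups}, Univ. Lecture Series 16, 1999.
\bibitem[Kal]{Kal} T.~Kaletha, \emph{Endoscopic character identities for
depth-zero supercuspidal $L$-packets}, Duke Math. J. 158 (2011).
\bibitem[Ka1]{Ka1} D.~Kazhdan, \emph{Proof of Springer's hypothesis}, Israel
J. Math. 28 (1977).
\bibitem[Ka2]{Ka2} D.~Kazhdan, \emph{On lifting}, in Lecture Notes in Math.
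1041, 1984.
\bibitem[KP]{KP} D.~Kazhdan and A.~Polishchuk, \emph{Generalization of a
theorem of Waldspurger to nice representations}, in Progr. Math. 213, 2003.
\bibitem[KV]{KV} D.~Kazhdan and Y.~Varshavsky, \emph{Endoscopic decomposition
of certain depth zero representations}, in Progr. Math. 243, 2006.
\bibitem[KV2]{KV2} D.~Kazhdan and Y.~Varshavsky, \emph{Endoscopic
decomposition of elliptic Fargues--Scholze $L$-packets}, arXiv:2503.00621.
\bibitem[Ko1]{Ko1} R.~Kottwitz, \emph{Rational conjugacy classes in reductive
groups}, Duke Math. J. 49 (1982).
\bibitem[Ko2]{Ko2} R.~Kottwitz, \emph{Sign changes in harmonic analysis on
reductive groups}, Trans. Amer. Math. Soc. 278 (1983).
\bibitem[Ko3]{Ko3} R.~Kottwitz, \emph{Stable trace formula: elliptic singular
terms}, Math. Ann. 275 (1986).
\bibitem[LS]{LS} R.~Langlands and D.~Shelstad, \emph{On the definition of
transfer factors}, Math. Ann. 278 (1987).
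\bibitem[Lu]{Lu} G.~Lusztig, \emph{Green functions and character sheaves},
Ann. of Math. 131 (1990).
\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Paquets stables de
repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour
$SO(2n+1)$}, Invent. Math. 152 (2003).
\bibitem[Mo]{Mo} J.~Morales, \emph{L'invariant de Hasse--Witt de la forme de
Killing}, Canad. J. Math. 50 (1998).
\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[Sh]{Sh} T.~Shoji, \emph{Character sheaves and almost characters of
reductive groups II}, Adv. Math. 111 (1995).
\bibitem[Sp1]{Sp1} T.~A.~Springer, \emph{On the equivalence of quadratic
forms}, Indag. Math. 21 (1959).
\bibitem[Sp2]{Sp2} T.~A.~Springer, \emph{Trigonometric sums, Green functions
of finite groups and representations of Weyl groups}, Invent. Math. 36 (1976).
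\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[Ta]{Ta} J.~Tate, \emph{The cohomology groups of tori in finite Galois
extensions of number fields}, Nagoya Math. J. 27 (1966).
\bibitem[Wa1]{Wa1} J.-L.~Waldspurger, \emph{Le lemme fondamental implique le
transfert}, Compositio Math. 105 (1997).
\bibitem[Wa2]{Wa2} J.-L.~Waldspurger, \emph{Transformation de Fourier et
endoscopie}, J. Lie Theory 10 (2000).
\bibitem[We]{We} A.~Weil, \emph{Sur certains groupes d'op\'erateurs
unitaires}, Acta Math. 111 (1964).
\end{thebibliography}
\end{document}
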